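\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\MM}{{\cal M}}
\newcommand{\GG}{{\cal G}}
\newcommand{\XX}{{\cal X}}
\newcommand{\sD}{{\sf D}}
\newcommand{\sP}{{\sf p}}
\newcommand{\sK}{{\sf k}}
\newcommand{\sS}{{\sf s}}
\newcommand{\sH}{{\sf h}}
\newcommand{\sR}{{\sf r}}
\newcommand{\sB}{{\sf b}}

\begin{document}

\begin{center}
{\Large\bf Existence and Uniqueness of Open-Closed\\[2mm]
Superstring Field Theory without Spurious Poles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\bf Abstract}\medskip

We prove that the vertices of open-closed superstring field theory can be chosen so that no vertex and no Feynman diagram meets a spurious pole, at any loop order and for any number of external states. The proof rests on a bound on the superghost Neumann matrices that is preserved by sewing. We also prove that the quantum master actions built from any two choices obeying this bound are related by a field redefinition to all orders, and that every other consistent choice is equivalent to these to any finite order. The results cover all NS and R sectors and the couplings to D-branes and orientifold planes.

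\tableofcontents

\section{Introduction and summary}\label{s1}

The field theory of interacting open and closed superstrings was formulated by Moosavian, Sen and Verma \cite{msv}. Its interaction terms are integrals over families of surfaces equipped with local coordinates and picture changing operators (PCOs). The families are built recursively: the boundary of each is obtained by sewing families of lower dimension, and the interior is then filled in. In this paper we shall settle two questions about this construction. The first is whether it can be continued to all orders without meeting a spurious pole. The second, left open in \cite{msv}, is whether different ways of carrying it out give the same theory.

The first question arises because sewing surfaces that are free from spurious poles can produce a surface that is not. The usual remedy is to attach long stubs to the vertices \cite{review,eks,msv}. However, the length that is needed depends on the surfaces being sewn, as an example in \S\ref{s3} shows. The stubs of the cubic vertices are fixed at the first step, and these vertices enter infinitely many diagrams, as well as the boundaries of the higher vertices. An argument that treats one diagram at a time therefore does not show that a single choice works for all of them.

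Several related results are known. Vertical integration \cite{offshell,sw} avoids spurious poles on any one moduli space. The heterotic one loop tadpole was constructed with full control over these poles in \cite{eks}. An all loop prescription for the PCOs of heterotic string field theory has been proposed recently \cite{gkt}, under the assumption that spurious poles do not interfere. Existence and uniqueness of closed bosonic vertices were proved in \cite{costello,cz}, and bosonic open-closed vertices were constructed in \cite{hvz,cho}. Closed superstring vertices were obtained in \cite{mz} on moduli spaces of spin and super Riemann surfaces, where PCO locations are not part of the data. The relation between changes of vertices and field redefinitions was derived for closed bosonic strings in \cite{hz} and for closed superstrings in \cite{review}. We know of no earlier proof that all diagrams can be kept free from spurious poles at once, even for closed strings.

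We now describe the results. The master action of \cite{msv} is $S=S_{\rm f}+I(\Psi^c,\Psi^o)$, where $I$ contains the interactions and
\be\label{action}
S_{\rm f}=\frac1{g_s^2}\langle\wt\Psi^c|c_0^-Q_B|\Psi^c-\tfrac12\GG\wt\Psi^c\rangle
+\frac1{g_s}\langle\wt\Psi^o|Q_B|\Psi^o-\tfrac12\GG\wt\Psi^o\rangle
+\langle\wt\Psi^c|c_0^-|[\,]_D\rangle\,.
\ee
The superscripts distinguish closed and open strings. In each chirality, $\Psi$ has picture number $-1$ or $-1/2$, and $\wt\Psi$ has picture number $-1$ or $-3/2$. The closed string fields are annihilated by $b_0^-$ and $L_0^-$, where $b_0^\pm=b_0\pm\bar b_0$ and $L_0^\pm=L_0\pm\bar L_0$. The operator $\GG$ inserts the PCO zero mode $\XX_0$ in each Ramond chirality. The BRST invariant state $[\,]_D$ is obtained from the boundary and crosscap states by acting with $e^{-\ell L_0^+}$ and, in the RR sector, with one $\XX_0$. We call $\ell$ the stub length of the disc.

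Our main tool is a condition on a surface with local coordinates and PCOs. It says that the Neumann matrix of the $\beta\gamma$ system, defined on the circles $|w_i|=3$ around the punctures, is a contraction. We call such surfaces {\em contractive}; the precise definition is in \S\ref{s3}. We prove the following statements.
\begin{enumerate}
\item Contractive surfaces are free from spurious poles. They remain contractive under every sewing operation of the theory, provided $\ell\ge\ln9$, and the corresponding sums over intermediate states converge (\S\ref{s3}).

\item There is a complete set of contractive vertices for which $S$ satisfies the quantum BV master equation. Its Feynman diagrams cover every moduli space with multiplicity one. None of them has a spurious pole, for any value of the Schwinger parameters (\S\ref{s4}).

\item Let $S_0$ and $S_1$ be built from two sets of contractive vertices with the same $\ell$. There is an odd function $u(\Psi^c,\Psi^o)$ such that the solution of
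\be\label{flow}
\frac{dS_t}{dt}=(S_t,u)+\Delta u
\ee
interpolates between them. Thus the canonical transformation generated by $u$ relates the two quantum theories, including their measures, to all orders. It is fixed by the vertices up to a gauge transformation. A change of $\ell$ is a constant shift of $\Psi^c$ (\S\ref{s5}).

\item Any other consistent choice of vertices is related to a contractive one, to any prescribed finite order, by a field redefinition (\S\ref{s5}).
\end{enumerate}
In \S\ref{s6} we derive the corresponding results for the 1PI effective action.

Some comments on the scope of these statements are in order.
\begin{enumerate}
\item Contractivity involves only the superghosts, so the same vertices serve for every background. Omitting boundaries and crosscaps gives the results for closed type II strings. Keeping only one chirality of the superghosts gives them for heterotic strings.

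\item We take as given the standard properties of world-sheet correlators listed in \S\ref{s2}. Actions and field redefinitions are formal power series in $g_s$ and the fields. We omit the one loop vacuum amplitudes, which are constants. We do not study loop momentum integrals or infrared divergences.

\item We keep the background fixed. Background independence, also left open in \cite{msv}, is not proved here.

\item The inductions in \S\ref{s4} and \S\ref{s5} follow the strategy of \cite{costello,cz}, and the motion of PCOs to generic points in appendix \ref{sa} follows an idea of \cite{sw}. The sewing argument is modelled on the fact that connecting passive networks gives a passive network \cite{redheffer}. The new ingredients are the contractivity condition, its stability under Ramond sewing and hole creation, and the proof that it creates no obstruction.
\end{enumerate}

\section{Vertices with smeared PCOs and their properties}\label{s2}

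We treat oriented and unoriented strings together. The type $\tau$ of a connected surface $\Sigma$ specifies its numbers $g,b,c$ of handles, boundaries and crosscaps, its numbers $N,M$ of bulk and boundary punctures, and the sectors of the punctures. We set $g=0$ if $c>0$. We consider types with $\chi\equiv2-2g-b-c-N-M/2<0$. The moduli space $\MM_\tau$ includes the choice of spin structure. It is an orbifold of dimension
\be
d=6g-6+3b+3c+2N+M\,.
\ee
There are finitely many types with given $d$ or given $\chi$. For $d>0$ every component of $\MM_\tau$ is non-compact.

It is convenient to work on the double $\wh\Sigma$, which has two components when $b=c=0$. A bulk puncture gives two punctures on $\wh\Sigma$ and a boundary puncture gives one. The two chiralities of superghosts become one $\beta\gamma$ system, and PCOs of either chirality become points of $\wh\Sigma$. Let $L$ be the line bundle of $3/2$-differentials that behave as $w^q(dw)^{3/2}$ at each puncture of picture number $q$. On a component of genus $\hat g$ with $n_{\rm NS}$ and $n_{\rm R}$ punctures of picture numbers $-1$ and $-1/2$, we have $\deg L=3\hat g-3+n_{\rm NS}+n_{\rm R}/2$. For $\chi<0$ this exceeds $2\hat g-2$. Hence $L$ has exactly $2\hat g-2+n_{\rm NS}+n_{\rm R}/2$ independent holomorphic sections, which is the number of PCOs on that component.

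We call an arrangement $y_1,\dots,y_\wp$ of PCOs {\em admissible} if the $y_a$ are distinct from each other and from the punctures, and
\be\label{adm}
H^0\big(\wh\Sigma,\,L(-y_1-\cdots-y_\wp)\big)=0\,.
\ee
By the Riemann--Roch theorem $H^1$ then vanishes too. Admissibility is an open condition, and it is the condition for the absence of spurious poles \cite{vv,sw}. Admissible arrangements exist on every surface, since a generic point removes one section at a time.

To describe $\XX_0$ and vertical integration in the same language, we allow the PCOs to be smeared. We replace $y_a$ by a measure $\mu_a$, which is a finite sum of unit measures on points or circles, with weights adding up to one. A smeared arrangement is admissible if all the arrangements obtained by picking each $y_a$ on one of the points or circles of $\mu_a$ are admissible. In a smooth family of such data we insert
\be\label{smear}
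\prod_{a=1}^\wp\big(\XX[\mu_a]-\xi[d\mu_a]\big)\,,\qquad
\XX[\mu]=\int\mu\,\XX=\{Q_B,\xi[\mu]\}\,.
\ee
Since $d\mu_a$ has zero total weight, only differences of $\xi$ appear. For $\mu=\delta_y$ we recover the usual factor $\XX(y)-\p\xi(y)\,dy$. The measure $dw/2\pi iw$ gives $\XX_0$. The path $\mu=(1-t)\delta_y+t\delta_{y'}$ integrates to $\xi(y)-\xi(y')$, which is a vertical segment.

Together with the usual antighost insertions, \eqref{smear} defines forms $\Omega$ of every degree on admissible families. We use the following properties of these forms without proof.
\begin{enumerate}
\item They are smooth on admissible families \cite{vv,sw}.
\item The action of $Q_B$ on the external states gives the exterior derivative. This holds for smeared PCOs because each factor in \eqref{smear} is $Q_B-d$ acting on $\xi[\mu_a]$.
\item For small sewing parameters they factorize into sums over intermediate states. We include in $\Omega$ the signs and normalizations that ensure this \cite{msv,norm}. At fixed loop momenta, the matter and $bc$ sums converge as long as the coordinate discs are disjoint. In the same range, the superghost factor continues meromorphically in the sewing parameters, with poles only where admissibility fails \cite{vv}.
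\end{enumerate}

A {\em chain} is a finite sum of triples $(T,\phi,\omega)$. Here $T$ is a compact manifold with corners, $\phi$ is a smooth admissible family over $T$ of surfaces with PCOs and local coordinates up to phase, and $\omega$ is a smooth form on $T$. The integral of $\Omega$ over the triple is $\int_T\omega\wedge\phi^*\Omega$. Chains are identified if they give the same integral for every form on a compact family containing them, and the boundary $\p$ is dual to the exterior derivative. The weights $\omega$ allow for averages and partitions of unity, and need not be positive. The generalized section segments of \cite{msv} are examples of chains. We symmetrize all chains in the labels of the punctures and PCOs.

The {\em degree} of a triple is $\dim T-\deg\omega-d$. We orient chains relative to $\MM_\tau$, so that a section over a region of $\MM_\tau$ is canonically a chain of degree zero. Let $\pi$ be the projection to $\MM_\tau$. If $C$ has degree zero, $\pi C$ is a generalized function on $\MM_\tau$, namely the multiplicity with which $C$ covers it. If $C$ has positive degree, $\pi C=0$. As in \cite{algebra}, disjoint union makes chains into a graded commutative algebra.

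We need two operations of degree zero.
\begin{enumerate}
\item {\bf Sewing.} $\sP_\Lambda$ is the sum over pairs of punctures of the sewing $ww'=e^{-s-i\theta}$ in the bulk or $ww'=-e^{-s}$ on the boundary, with $0\le s\le\Lambda$. It includes all angles $\theta$, all gluings of spin structures, and both relative orientations in the unoriented theory. On each Ramond neck of $\wh\Sigma$ it adds a PCO, smeared over the circle $|w|=|w'|$.

\item {\bf Hole creation.} $\sK_\Lambda$ is the sum over bulk punctures of the sewing $ww'=e^{-s}$, $0\le s\le\Lambda$, to a disc $|z|\le1$ with $w'=e^\ell z$. In the unoriented theory we add the same term with a crosscap at $|z|=1$. In the RR sector the disc has picture number $(-3/2,-3/2)$ and carries one PCO, smeared over $|z|=1$.
\end{enumerate}
These operations give chains only if the sewn surfaces are admissible, which is the subject of \S\ref{s3}. They preserve $\chi$ and raise $d$. Their faces at fixed $s$ define operations $\sS$ and $\sH$ of degree $-1$:
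\be\label{faces}
[\p,\sP_\Lambda]=\sS_0-\sS_\Lambda\,,\qquad[\p,\sK_\Lambda]=\sH_\ell-\sH_{\ell+\Lambda}\,.
\ee
Brackets denote graded commutators. Successive sewings act at different punctures, so $\sP,\sK,\sS,\sH$ all graded commute, and $\sS,\sH$ anticommute with $\p$. Hence $\sD\equiv\p+\sS_0+\sH_\ell$ squares to zero, and
\be\label{conj}
e^{\sP_\Lambda+\sK_\Lambda}\,\sD=(\p+\sS_\Lambda+\sH_{\ell+\Lambda})\,e^{\sP_\Lambda+\sK_\Lambda}\,.
\ee

For a connected chain we define
\be
f(C)=\frac{g_s^{2g-2+b+c}}{N!\,M!}\int_C\Omega(\Psi^c,\dots,\Psi^c;\Psi^o,\dots,\Psi^o)\,,
\ee
and we extend $f$ multiplicatively. Whenever the sums over intermediate states converge, the second and third properties above give
\be\label{hom}
e^{S_{\rm f}}f(\sD C)=\Delta\big(e^{S_{\rm f}}f(C)\big)\,.
\ee
This is the relation behind the main identity in \S5 of \cite{msv}: $\p$ gives the terms with $Q_B$, $\sS_0$ gives the contractions with $\GG$, and $\sH_\ell$ gives the term with $[\,]_D$. Our convention for $\Delta$ is $\Delta(AB)=(\Delta A)B+(-1)^A\{A\Delta B+(A,B)\}$.

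A {\em set of vertices} is a sum $V=\sum_\tau V_\tau$ of connected chains of degree zero such that
\be\label{gme}
\sD\,e^V=0\,,\qquad\pi V_\tau=1\quad\hbox{for $d=0$}\,.
\ee
By \eqref{hom}, $S=S_{\rm f}+f(V)$ then satisfies $\Delta e^S=0$, which is the quantum master equation. Its Siegel gauge Feynman diagrams are the connected terms of $e^{\sP_\infty+\sK_\infty}e^V$.

\section{Absence of spurious poles after sewing}\label{s3}

We first show why a condition on the vertices is needed. Take a sphere with NS punctures at $z=0,1,\infty$, local coordinates $z/\epsilon^4$, $(z-1)/\epsilon$ and $1/(\epsilon z)$, and a PCO at $y=\epsilon^3$. For small $\epsilon$ all the stubs are long and the PCO is far outside the coordinate discs. Sewing $0$ to $\infty$ with parameter $\kappa$ gives the torus $z\sim\epsilon^5\kappa z$. For one of its spin structures $L(-y)$ is trivial when $y^2=\epsilon^5\kappa$. Thus the tadpole diagram has a spurious pole at $\kappa=\epsilon$, however small $\epsilon$ is.

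Consider a classical solution $\beta$ on an annulus around a puncture of $\wh\Sigma$ of picture number $q$, and expand it as
\be
\beta=\sum_r a_r\,w^r\Big(\frac{dw}w\Big)^{3/2},\qquad r\in\mathbb Z+q+\tfrac12\,.
\ee
We call a mode {\em regular} if $r\ge q+3/2$ and {\em polar} otherwise. Modes with $r>0$ are regular and modes with $r<0$ are polar. The mode $r=0$ is polar for $q=-1/2$ and regular for $q=-3/2$. Define
\be
J(\rho)=\sum_{\rm polar}|a_r|^2\rho^{2r}-\sum_{\rm regular}|a_r|^2\rho^{2r}\,.
\ee
This is a non-increasing function of $\rho$, and it does not depend on the phase of $w$.

A surface with local coordinates and PCOs is {\em contractive} if the following two conditions hold.
\begin{enumerate}
\item The discs $|w_i|\le3$ on $\wh\Sigma$ are embedded, disjoint and free from PCOs, and the PCOs are distinct.
\item Every non-zero section $\beta$ of $L(-\sum_ay_a)$ that is holomorphic on a neighbourhood of the complement of the discs $|w_i|<3$ satisfies
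\be\label{contr}
\sum_iJ_i(3)>0\,.
\ee
\end{enumerate}
A chain is contractive if this holds throughout its families, for every choice of $y_a$ on the points and circles of $\mu_a$. A global holomorphic section has no polar modes and would violate \eqref{contr}. Therefore contractive surfaces are admissible.

We now prove that {\em sewing preserves contractivity}. On $\wh\Sigma$ every sewing consists of one or two identifications $ww'=\kappa$ with $0<|\kappa|\le1$. Each creates a neck $|\kappa|/3\le|w|\le3$. We allow each $\kappa$ to be an independent complex number. If both punctures have $q=-1/2$, we allow the new PCO $y$ to lie anywhere in $|\kappa|\le|w|\le1$. The first condition is clearly inherited by the sewn surface.

Let $\beta$ be a section on the sewn surface of the kind appearing in the second condition. It is holomorphic on each neck. Since $dw'/w'=-dw/w$, its coefficients at the two ends obey $|a'_{-r}|=|a_r||\kappa|^r$. Put $\rho=|w(y)|$ if the neck has a PCO and $\rho=1$ otherwise, and define
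\be
x_r=|a_r|\rho^r\,,\qquad A=\frac3\rho\ge3\,,\qquad B=\frac{3\rho}{|\kappa|}\ge3\,,\qquad
E=\sum_{r\ne0}x_r^2\,\big(9^{|r|}-9^{-|r|}\big)\,.
\ee
The contribution of the modes $r\neq0$ to $J(3)+J'(3)$ is
\be\label{neck}
-\sum_{r>0}x_r^2\big(A^{2r}-B^{-2r}\big)-\sum_{r<0}x_r^2\big(B^{2|r|}-A^{-2|r|}\big)\le-E\,.
\ee
An NS neck has no other mode. On a neck joining $q=-1/2$ to $q=-3/2$, the zero mode contributes $x_0^2-x_0^2=0$. On a neck joining two punctures with $q=-1/2$ it contributes $2x_0^2$, which has the wrong sign. But in precisely this case there is a PCO on the neck, and $\beta(y)=0$ implies $x_0\le\sum_{r\ne0}x_r$. The Cauchy--Schwarz inequality then gives
\be\label{cs}
2x_0^2\le4E\sum_{n\ge1}\frac1{9^n-9^{-n}}\le4E\cdot\frac{81}{80}\sum_{n\ge1}9^{-n}=\frac{81}{160}\,E\,.
\ee
Hence $J(3)+J'(3)\le0$ for every neck.

Now restrict $\beta$ to the original surface with all its discs removed. The restriction is non-zero by analytic continuation, so the sum of $J_i(3)$ over all the original punctures is positive. The sewn punctures make a non-positive contribution to this sum. Therefore the sum over the remaining punctures is positive, which is \eqref{contr} for the sewn surface. If no puncture remains, the conclusion is that no non-zero $\beta$ exists, as required. The argument applies to any number of necks, separating or not.

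For hole creation we must also check that the disc is contractive. The double of the disc or of $RP^2$ is a sphere with local coordinates $e^\ell z$ and $\pm e^\ell/z$. The section $\beta$ lives on $3e^{-\ell}\le|z|\le e^\ell/3$, and for $\ell\ge\ln9$ this contains $1/3\le|z|\le3$. Let $x_r$ be the absolute values of its coefficients in the coordinate $z$. Each non-zero mode is now polar at the end where it is large, so these modes contribute at least $E$ to $J(3)+J'(3)$. In the RR sector the zero mode contributes $-2x_0^2$. The PCO on $|z|=1$ again gives \eqref{cs}, so that
\be
J(3)+J'(3)\ge\frac{79}{160}\,E\,.
\ee
By \eqref{cs}, $E=0$ only if $\beta=0$. Thus the disc and the crosscap are contractive for $\ell\ge\ln9$, and hole creation preserves contractivity.

It follows that {\em the sums over intermediate states converge}. The matter and $bc$ sums converge because the coordinate discs are disjoint. The superghost sum is a Laurent series in the square roots of the sewing parameters. On a neck with a PCO we use the two parameters $w(y)$ and $\kappa/w(y)$, one for each side of the PCO. We have shown that the function represented by this series has no pole when all the parameters are non-zero and of modulus at most one. By Cauchy's theorem the series, summed level by level, converges absolutely in this whole region. In particular \eqref{hom} holds for all contractive chains.

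Finally we consider stubs. Let $\sR_\lambda$ replace every local coordinate $w$ by $e^\lambda w$, with $\lambda\ge0$. It preserves contractivity, because $J(3e^{-\lambda})\ge J(3)$. Moreover, {\em any compact admissible family becomes contractive under $\sR_\lambda$ for large $\lambda$}.

To see this, first rescale so that the closed unit discs are embedded, disjoint and free from PCOs. Since $H^0=H^1=0$, the bundle $L(-\sum y_a)$ has a unique Cauchy kernel, the $\beta\gamma$ propagator, which depends continuously on the data. Cauchy's formula expresses the regular coefficients of $\beta$ in terms of the polar ones,
\be
a_{i,r}=\sum_j\sum_{r'\ \rm polar}N^{ij}_{rr'}\,a_{j,r'}\,.
\ee
The Neumann coefficients $N^{ij}_{rr'}$ are Taylor coefficients of the kernel with its diagonal pole removed. By Cauchy's estimate and compactness they are bounded by a constant, uniformly over the family. In the norm defined by circles of radius $\rho$, the matrix elements become $N^{ij}_{rr'}\rho^{r-r'}$. All punctures have $q=-1$ or $-1/2$, so $r\ge1/2$ and $r'\le0$. The sum of the squares of the matrix elements is therefore $O(\rho)$. For small $\rho$ the regular part of $\beta$ has at most half the norm of the polar part, and $\sum_iJ_i(\rho)>0$ unless $\beta=0$. Rescaling $\rho$ to $3$ proves the claim.

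\section{Existence of the quantum master action}\label{s4}

We shall construct a contractive solution of \eqref{gme} for any $\ell\ge\ln9$. We need the following {\em filling property}, proved in appendix \ref{sa}:
\begin{quote}
If $Z$ is a contractive chain of type $\tau$ with $\p Z=0$ and $\pi Z=0$, there is a contractive chain $W$ with $\p W=Z$ and $\pi W=0$.
\end{quote}

We use induction on $d$. For $d=0$ we choose any local coordinates and admissible PCOs, symmetrize, and add enough stubs to make the result contractive. Now let $\tau$ have dimension $d>0$, and let $V_<$ be the sum of the vertices of lower dimension. The chain $e^{-V_<}\sD e^{V_<}$ is connected, since $\sD$ acts on at most two components at a time. By induction it has no term of dimension less than $d$. Let $O_\tau$ be its term of type $\tau$, which is contractive by \S\ref{s3}. We must solve
\be\label{step}
\p V_\tau+O_\tau=0\,.
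\ee

Let $F_\tau$ be the sum of the Feynman diagrams of type $\tau$ built from $V_<$. Its Schwinger parameters run up to infinity, but they are bounded over any compact subset of $\MM_\tau$. Taking $\Lambda\to\infty$ in \eqref{conj}, we find
\be\label{dF}
\p F_\tau=O_\tau\,.
\ee
Since $O_\tau$ is compact, the multiplicity $\pi F_\tau$ is locally constant outside a compact set.

We claim that it equals one outside a sufficiently large compact set. Compactify $\MM_\tau$ by allowing $s=\infty$ in the sewing and hole creation operations, retaining the angles $\theta$. This gives an orbifold with corners, on which the sewing parameters and the moduli of the pieces serve as coordinates near the boundary \cite{hvz,witten}. The multiplicity is constant on each component of a thin collar of the boundary. Any piece with $d>0$ can be degenerated further. Hence each component of the collar approaches a point at which all pieces, apart from attached discs and crosscaps, have $d=0$.

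The vertices are compact families of smooth surfaces. In a limit of Feynman diagrams the nodes are therefore exactly the necks with $s=\infty$. It follows that only one diagram comes near the point in question, namely the one whose vertices are its pieces. For each choice of local coordinates on the pieces, the sewing parameters of this diagram are coordinates near the point. The choices are averaged with total weight one, by \eqref{gme}. Thus the multiplicity is one near this point, and hence on the whole component of the collar.

We can now choose a smooth function $\rho$ of compact support on $\MM_\tau$ that equals one on the support of $1-\pi F_\tau$. Using local admissible sections, a partition of unity and stubs, we construct a contractive chain $C$ with $\pi C=\rho$. Then $V'=C-\rho F_\tau$ is a compact contractive chain, and $\pi(V'+F_\tau)=1$. By \eqref{dF},
\be
Z\equiv\p V'+O_\tau=\p(V'+F_\tau)
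\ee
satisfies $\p Z=0$ and $\pi Z=0$. Let $W$ be the chain provided by the filling property. Then $V_\tau=V'-W$ is contractive, solves \eqref{step}, and obeys
\be
\pi(V_\tau+F_\tau)=1\,.
\ee

This completes the induction. The vertices of lower dimension are never modified, so any contractive solution given up to some dimension extends to all orders. By \S\ref{s3}, every Feynman diagram built from $V$ is contractive for all values of its Schwinger parameters. It therefore has no spurious pole, and its sums over intermediate states converge. By \eqref{hom}, $S_{\rm f}+f(V)$ satisfies the quantum master equation.

\section{Independence of the choice of vertices}\label{s5}

Let $V^{(0)}$ and $V^{(1)}$ be two contractive sets of vertices with the same $\ell$. We shall construct connected contractive chains $V_t$ and $U$, of degrees zero and one, such that
\be\label{hty}
(\sD+d_t)\,e^{V_t+dt\,U}=0\,,\qquad V_{t=0}=V^{(0)}\,,\quad V_{t=1}=V^{(1)}\,.
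\ee
Here $d_t=dt\,\p/\p t$ anticommutes with $\sD$. Each term of $V_t$ will be a polynomial in $t$, and $U$ will be independent of $t$.

Suppose this has been done in dimensions less than $d$, and let $\tau$ have dimension $d$. The lower terms contribute an expression $O_t+dt\,O'_t$ to the connected part of \eqref{hty} of type $\tau$. The equations to be solved are
\be\label{two}
\p V_{t,\tau}=-O_t\,,\qquad\frac{dV_{t,\tau}}{dt}=\p U_\tau-O'_t\,.
\ee
The identity $(\sD+d_t)^2=0$ and the induction hypothesis give
\be\label{closed}
\p O_t=0\,,\qquad\frac{dO_t}{dt}=\p O'_t\,.
\ee
Consider the contractive chain of degree zero
\be
Z=V^{(1)}_\tau-V^{(0)}_\tau+\int_0^1dt\,O'_t\,.
\ee
Since $\p V^{(i)}_\tau=-O_{t=i}$, \eqref{closed} gives $\p Z=0$. Thus $\pi Z$ is a locally constant function of compact support. For $d>0$ it vanishes because every component of $\MM_\tau$ is non-compact. For $d=0$ it vanishes by the normalization in \eqref{gme}, since $O'_t=0$. The filling property gives $Z=\p U_\tau$, and we set
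\be
V_{t,\tau}=V^{(0)}_\tau+t\,\p U_\tau-\int_0^tdt'\,O'_{t'}\,.
\ee
This has the required end points, and it satisfies \eqref{two} by \eqref{closed}. The induction is complete.

The two components of \eqref{hty} are $\sD e^{V_t}=0$ and $\p_te^{V_t}=\sD(Ue^{V_t})$. Put $S_t=S_{\rm f}+f(V_t)$ and $u=f(U)$. Then \eqref{hom} gives
\be
\Delta e^{S_t}=0\,,\qquad\frac d{dt}\,e^{S_t}=\Delta\big(u\,e^{S_t}\big)=\big\{(S_t,u)+\Delta u\big\}\,e^{S_t}\,,
\ee
which is \eqref{flow}. The first term is the variation of $S_t$ under
\be\label{redef}
\delta\Psi=(\Psi,u)\,,\qquad\delta\wt\Psi=(\wt\Psi,u)\,,
\ee
and $\Delta u$ is half the logarithm of the Jacobian. Hence the flow of \eqref{redef} relates the two measures $d\mu\,e^{2S_0}$ and $d\mu\,e^{2S_1}$. Since $u$ depends only on $\Psi$, the anti-bracket of \cite{msv} gives $\delta\Psi=\GG\,\delta\wt\Psi$, so the free combination $\Psi-\GG\wt\Psi$ is unchanged. Each bracket with $u$ lowers $\chi$, so only finitely many terms contribute to the finite transformation at each order. All of them come from sewing contractive chains and are therefore well defined.

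The chain $U$ is not unique, but its ambiguity is a gauge transformation. We have $e^{V^{(1)}}=e^{[\sD,U]}e^{V^{(0)}}$. The operators $[\sD,U]$ form a Lie algebra, because $[[\sD,U],U']$ is multiplication by a connected chain. If $U'$ relates the same two sets of vertices, the Baker--Campbell--Hausdorff formula gives $e^{-[\sD,U']}e^{[\sD,U]}=e^{[\sD,Y]}$, and this operator fixes $e^{V^{(0)}}$. Taking its logarithm, order by order in $\chi$, we get
\be
\sD_0Y\equiv e^{-V^{(0)}}\sD\big(Ye^{V^{(0)}}\big)=0\,.
\ee
The operator $\sD_0$ squares to zero, and equals $\p$ plus terms that raise $d$. The term of lowest dimension in $Y$ is thus a cycle of degree one. Its projection vanishes automatically, so it equals $\p X_1$ by the filling property. Subtracting $\sD_0X_1$ and repeating, we obtain $Y=\sD_0X$. Hence $f(Y)=(S_0,f(X))+\Delta f(X)$, which is the form of the generator of a BV gauge transformation \cite{gauge}.

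Next we change the stub length of the disc. The operator $\sK_\Lambda$ is a derivation, and \eqref{faces} gives $e^{\sK_\Lambda}\sD\,e^{-\sK_\Lambda}=\p+\sS_0+\sH_{\ell+\Lambda}$. Therefore $e^{\sK_\Lambda}V$ is a contractive set of vertices for the length $\ell+\Lambda$. Hole creation inserts at a puncture the state \cite{msv}
\be
\varphi=-g_s^2\int_0^\Lambda ds\;b_0^+\,e^{-sL_0^+}\,[\,]_D\,,
\ee
so $f(e^{\sK_\Lambda}V)$ is obtained from $f(V)$ by the shift $\Psi^c\to\Psi^c+\varphi$. We also have
\be
Q_B\varphi=-g_s^2\big(1-e^{-\Lambda L_0^+}\big)[\,]_D\,.
\ee
The same shift in \eqref{action} therefore replaces $[\,]_D$ by $e^{-\Lambda L_0^+}[\,]_D$. Thus the shift maps the whole action for $\ell$ to an action for $\ell+\Lambda$. Combining this with \eqref{flow}, we conclude that any two contractive sets of vertices give equivalent theories.

It remains to consider vertices that are not contractive. We call a solution $V$ of \eqref{gme} {\em consistent} if all its Feynman diagrams are admissible and their sums over intermediate states converge. This is the minimal requirement for the construction of \cite{msv} to make sense. We add stubs by defining
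\be\label{stub}
e^{V^\lambda}=\sR_\lambda\,e^{\sP_{2\lambda}+\sK_{2\lambda}}\,e^V\,.
\ee
We have $\sS_0\sR_\lambda=\sR_\lambda\sS_{2\lambda}$ and $\sH_\ell\sR_\lambda=\sR_\lambda\sH_{\ell+\lambda}$. Together with \eqref{conj}, these show that $V^\lambda$ solves \eqref{gme} with $\ell$ replaced by $\ell+\lambda$.

As for bosonic strings \cite{bda,hz}, adding stubs is a field redefinition. Let $\sB$ be the derivation of degree one that drags one local coordinate at a time through an infinitesimal rescaling, so that $\p_\lambda\sR_\lambda=[\p,\sB]\sR_\lambda$. In the action it inserts $b_0$ or $b_0^+$ on one leg. Rescaling a coordinate before sewing lengthens the neck. A propagator has two ends and an attached disc has one, so $[\sS_0,\sB]=2\dot\sP$ and $[\sH,\sB]=\dot\sK$, where the dot denotes $\p/\p\Lambda$ at $\Lambda=0$. Differentiating \eqref{stub}, with $\sD$ and $\dot\sK$ evaluated at $\ell+\lambda$, we find
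\be
\p_\lambda e^{V^\lambda}=\big([\sD,\sB]+\dot\sK\big)e^{V^\lambda}
=\sD\big((\sB V^\lambda)\,e^{V^\lambda}\big)+\dot\sK\,e^{V^\lambda}\,.
\ee
The first term is a canonical transformation of the form \eqref{flow}. The second is the shift that accompanies the change of $\ell$.

We now show that for any $n$ there is a $\lambda$ such that $\sR_\lambda$ makes all Feynman diagrams of $V$ with $d\le n$ contractive, for all values of the Schwinger parameters. There are finitely many such diagrams, and we use induction on the number of propagators, counting those ending on discs and crosscaps. Diagrams without propagators are compact families, to which the last result of \S\ref{s3} applies. Suppose that $\lambda_0\ge\ln9$ works for all diagrams with fewer propagators than a given one. Where some propagator has $s\ge2\lambda_0$, we cut it and assign a length $\lambda_0$ to each end. After $\sR_{\lambda_0}$, the surface is then obtained by sewing contractive surfaces, and so is contractive. The remaining region, where all $s\le2\lambda_0$, is compact and admissible. A finite increase of $\lambda_0$ makes it contractive as well.

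For this $\lambda$, all terms of $V^\lambda$ with $d\le n$ are contractive. By \S\ref{s4} they extend to a complete contractive set of vertices. Note that $d$ is the total weight of a term in the action if $g_s$, $\Psi^c$ and $\Psi^o$ have weights $3$, $2$ and $1$. We conclude that any two consistent actions are connected by a finite sequence of field redefinitions, up to terms of arbitrarily high weight.

\section{The 1PI effective action}\label{s6}

Let $V$ be contractive. Let $R$ be the sum of its connected Feynman diagrams that have no attached disc or crosscap and stay connected when any one propagator is cut. As observed in \cite{msv}, $R$ can serve as the set of 1PI vertices, with $S_{1PI}=S_{\rm f}+f(R)$. By \S\ref{s3}, neither $R$ nor any tree diagram built from it has a spurious pole.

To compare two choices, form the same sum with $V$ replaced by $V_t+dt\,U$, and call the result ${\cal R}=R_t+dt\,U^{1PI}_t$. Now act with $\p+d_t$. On a propagator this produces the face $s=0$. On a vertex, by \eqref{hty}, it produces minus the sum of one hole creation and one new sewing at $s=0$. If cutting the new sewing leaves the diagram connected, the term cancels a face of a propagator, and every such face is cancelled in this way. Otherwise the new sewing joins two 1PI diagrams. Hence
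\be
(\p+d_t+\sH_\ell)\,{\cal R}+\tfrac12\{{\cal R},{\cal R}\}=0\,,
\ee
where $\{\,,\}$ denotes sewing of two different components at $s=0$. We apply $f$ and, as in the proof of gauge invariance in \cite{msv}, discard contributions from $s=\infty$. With $S_{1PI}=S_{\rm f}+f(R_t)$ this gives
\be
(S_{1PI},S_{1PI})=0\,,\qquad\frac{dS_{1PI}}{dt}=\big(S_{1PI},f(U^{1PI}_t)\big)\,.
\ee
A constant shift of $\Psi^c$ commutes with the sum over 1PI diagrams. Therefore the 1PI actions obtained from any two contractive sets of vertices are also related by a field redefinition.

\appendix

\section{Proof of the filling property}\label{sa}

We first construct a local contraction of the PCO data, then patch these contractions together, and finally restore contractivity.

Fix a compact admissible family and a point $m\in\MM_\tau$. We claim that over a small neighbourhood ${\cal U}$ of $m$, the family can be deformed to a local section $\sigma$. The deformation will keep the point of $\MM_\tau$ fixed and preserve admissibility. It will depend only on the surface, its local coordinates and the measures $\mu_a$, so that it acts on chains. If $m$ is an orbifold point, we work in a uniformizing chart and average over the finite group. Trivialize the doubles smoothly over ${\cal U}$ and choose a metric on $\wh\Sigma$. The deformation has three steps.
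\begin{enumerate}
\item By compactness there is an $\epsilon>0$ such that, for small ${\cal U}$, every arrangement within distance $\epsilon$ of one occurring in the family over ${\cal U}$ is admissible throughout ${\cal U}$. Choose a finite partition of unity $\{\psi_i\}$ on $\wh\Sigma$ with supports of diameter less than $\epsilon/2$, and a point $v_i$ in each support. Deform each $\mu_a$ linearly to
\be
\sum_i\Big(\int\mu_a\,\psi_i\Big)\,\delta_{v_i}\,.
\ee
This preserves admissibility. Afterwards only finitely many arrangements occur.

\item For each of these arrangements $(y_1,\dots,y_\wp)$, the sections of $L(-y_2-\cdots-y_\wp)$ at $m$ form a one dimensional space, by \eqref{adm} and the Riemann--Roch theorem. The arrangement stays admissible if $y_1$ is replaced by any point of the same component of $\wh\Sigma$ that avoids the punctures, the other PCOs and the zeros of this section. Only finitely many points are excluded, so one point $z_1$ works for all the arrangements. Deform $\mu_1$ linearly to $\delta_{z_1}$. Next deform $\mu_2$ to a point $z_2$ chosen in the same way, and so on. Only finitely many open conditions have been imposed at $m$, and they hold throughout ${\cal U}$ after we shrink it.

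\item Choose reference local coordinates over ${\cal U}$. Fix the phase of each $w_i$, and its orientation in the unoriented theory, so that its derivative with respect to the reference coordinate is positive at the puncture. Then deform $w_i$ linearly to the reference coordinate. The derivative stays positive, so we have a local coordinate at every stage.
\end{enumerate}
Sweeping a chain $C$ of the family along this deformation defines a chain $HC$ such that
\be\label{loc}
\p HC+H\p C=C-\sigma\pi C\,,\qquad\pi HC=0\,.
\ee

Now let $\p Z=0$ and $\pi Z=0$. Cover the projection of its families by finitely many such neighbourhoods, with operators $H_\alpha$ and a partition of unity $\rho_\alpha$ on $\MM_\tau$. Since $\pi(\rho_\alpha Z)=\rho_\alpha\pi Z=0$, summing \eqref{loc} gives
\be
Z=\p\sum_\alpha H_\alpha(\rho_\alpha Z)+Z_1\,,\qquad Z_1=\sum_\alpha H_\alpha\,\p(\rho_\alpha Z)\,.
\ee
The chain $Z_1$ again satisfies $\p Z_1=0$ and $\pi Z_1=0$. Also $\p(\rho_\alpha Z)=\pm d\rho_\alpha\wedge Z$. Thus the weight of every term of $Z_1$ contains a one form pulled back from $\MM_\tau$.

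We repeat the construction for $Z_1$, using new neighbourhoods adapted to its families, and continue in this way. The deformations never move the point of $\MM_\tau$, so the one forms acquired at earlier stages persist. Every term of $Z_k$ therefore contains $k$ one forms pulled back from $\MM_\tau$, and $Z_{d+1}=0$. This gives an admissible chain $W_0$ with $\p W_0=Z$ and $\pi W_0=0$.

Finally, suppose that $Z$ is contractive. The construction has used finitely many compact admissible families. By \S\ref{s3}, all of them become contractive under $\sR_\lambda$ for some $\lambda$. Let $W_1$ be the chain swept out by $\sR_{\lambda'}Z$ for $0\le\lambda'\le\lambda$, oriented so that $\p W_1=Z-\sR_\lambda Z$. It is contractive because stubs preserve contractivity, and $\pi W_1=0$. Then
\be
W=\sR_\lambda W_0+W_1
\ee
is contractive and satisfies $\p W=Z$ and $\pi W=0$. Symmetrizing in the labels preserves these properties, which completes the proof.

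\end{document}
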